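\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\sloppy
\title[Homogeneous frames and normal forms]{Homogeneous frames\\ and normal forms around transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

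\begin{abstract}
Bischoff, Bursztyn, Lima and Meinrenken proved that $L_\infty$-algebroids, Courant algebroids and Lie bialgebroids are isomorphic, around any transversal, to models on the normal bundle. We give a short proof that uses neither deformation spaces nor flows of algebroid automorphisms. The inner derivation of an Euler-like section is triangular for a natural filtration, and an elementary lemma provides a frame of eigensections. In this frame, the structure equals its model for reasons of homogeneity.
\end{abstract}
\maketitle

\section{Introduction}
This article gives a new proof of the normal form theorems of Bischoff, Bursztyn, Lima and Meinrenken \cite{BBLM}. Let $N\subseteq M$ be a submanifold transverse to the singular foliation of one of the structures below. Pulling the structure back to $N$, and from there to the normal bundle $\nu(M,N)$, gives a model. The theorems are as follows.
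\begin{itemize}
\item Each Euler-like section of an $L_\infty$-algebroid determines an $L_\infty$-isomorphism with the model, over a tubular neighborhood of $N$.
\item The same holds for Courant algebroids, compatibly with Dirac structures, commuting sections and group actions.
\item The same holds for Lie bialgebroids, after the pairing of the model is corrected by an explicit exact 2-form.
\end{itemize}
These are Theorems 4.6, 5.6 and 7.1--7.2 of \cite{BBLM}. We prove them in full, as Theorems \ref{th:linf}, \ref{th:courant} and \ref{th:bialg}.

The proof in \cite{BBLM} pulls the structure back to the deformation space of $(M,N)$. It builds a section there that lifts $\partial/\partial t$, integrates it to a family of automorphisms, and compares two fibers. For Lie algebroids, Frejlich \cite{Fr} works with the pull-back under scalar multiplication $\nu(M,N)\times[0,1]\to\nu(M,N)$, which again involves a family and a flow.

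Our method uses only the given bundle and the inner derivation $D$ of the Euler-like section. Let $y_1,\ldots,y_k$ be linear normal coordinates. The differentials $\dd y_j$ are eigensections of $D$, and they generate a $D$-invariant filtration. Along $N$, the operator $D$ acts on the successive quotients by integers: $1,0,-1$ for a Courant algebroid, and $k,\ldots,1,0$ for the Chevalley--Eilenberg algebra of an $L_\infty$-algebroid. The larger integers belong to the smaller subbundles. This excludes resonances, so one linear ODE and one integral produce a frame of eigensections (Lemma \ref{lem:key}). The structure functions in this frame are homogeneous, and can therefore be read off along $N$. The eigensections are unique. This gives a characterization of the Courant isomorphism, from which gluing, equivariance and the 2-form for Lie bialgebroids all follow.

Several ingredients are borrowed. Euler-like sections, and the idea of deducing normal forms from homogeneity, come from \cite{BLM}; see also \cite{Me}. Treating a Lie bialgebroid by means of two Euler-like sections is due to \cite{BBLM}. Lemma \ref{lem:key} combines the radial gauge with the integral in the Poincar\'e lemma. It is a smooth relative of the triangular normal forms for regular singular systems \cite{Le}, and Koszul \cite{Ko} used eigenspaces of Euler derivations to split supermanifolds. The closest proof in spirit is that of Lima \cite{Li}, who splits a Courant algebroid near a point, one direction at a time, using frames that commute with a section of nonzero anchor. A local splitting theorem for $Q$-manifolds is proved in \cite{KLS}. These last two results concern neighborhoods of a point, rather than arbitrary transversals.

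Section \ref{sec:euler} recalls Euler-like sections, with proofs, and Section \ref{sec:frames} contains the lemma. Sections \ref{sec:linf}, \ref{sec:courant} and \ref{sec:bialg} treat the three structures. Section \ref{sec:local} deduces the local splitting theorems.

\section{Euler-like vector fields}\label{sec:euler}
\subsection{Conventions}
Let $i\colon N\hookrightarrow M$ be an embedded submanifold, with normal bundle $p\colon V=\nu(M,N)\to N$. We take $N$ closed, which can be arranged by shrinking $M$; this is used only to produce Euler-like sections. We write $\E$ for the Euler vector field of $V$, and $m_t$ for scalar multiplication. Group actions are assumed to preserve $N$.

A vector field $X$ on $M$ is \emph{Euler-like} if it is complete, vanishes on $N$, and $Xf-f$ vanishes to second order along $N$ whenever $f|_N=0$. In coordinates $(x,y)$ with $N=\{y=0\}$, the last two conditions say that
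\begin{equation}\label{eq:X}
X=g(x,y)\cdot\partial_x+\big(y+h(x,y)\big)\cdot\partial_y,\qquad g=O(|y|),\quad h=O(|y|^2).
\end{equation}
A \emph{tubular neighborhood embedding} is an open embedding $\psi\colon V\to M$ that induces the identity on $N$ and on its normal bundle.

\subsection{Tubular neighborhood embeddings}
The next two results are from \cite{BLM}. We include proofs for completeness; the first is a coordinate version of the argument in \cite{HH}.

\begin{theorem}\label{th:euler}
For every Euler-like vector field $X$, exactly one tubular neighborhood embedding $\psi\colon V\to M$ relates $\E$ to $X$.
\end{theorem}
\begin{proof}
Given $v\in V$, consider smooth curves $\gamma\colon[0,\infty)\to M$ with
\begin{equation}\label{eq:curve}
t\gamma'(t)=X(\gamma(t)),\qquad \gamma(0)=p(v),\qquad \gamma'(0)\bmod TN=v.
\end{equation}
Writing $\gamma(t)=(x(t),tz(t))$ for small $t$, this becomes
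\[ x'=t^{-1}g(x,tz),\qquad z'=t^{-2}h(x,tz),\qquad (x(0),z(0))=v.\]
The right sides are smooth at $t=0$. So there is a unique solution $\gamma_v$, smooth in $(t,v)$, and it exists for all $t\ge0$ because $X$ is complete. Put $\psi(v)=\gamma_v(1)$. Uniqueness gives $\gamma_{sv}(t)=\gamma_v(st)$, so $\psi(tv)=\gamma_v(t)$. Thus $\psi$ relates $\E$ to $X$, and induces the identity on $N$ and its normal bundle. It is a local diffeomorphism near $N$, hence everywhere, since it intertwines the flows. It is injective because $\gamma_v(1)$ determines $\gamma_v$, and hence $v$. Conversely, for any $\psi$ as in the statement, $t\mapsto\psi(tv)$ solves \eqref{eq:curve}.
\end{proof}

\subsection{Euler-like sections}
Let $E\to M$ be a vector bundle with an anchor $\an\colon E\to TM$. A section $\sigma$ is \emph{Euler-like} if $\sigma|_N=0$ and $\an(\sigma)$ is Euler-like.

\begin{lemma}\label{lem:exist}
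If $\an$ is transverse to $N$, there is an Euler-like section. If a Lie group $G$ acts by automorphisms of $(E,\an)$, properly on $M$, there is an invariant one.
\end{lemma}
\begin{proof}
Near a point of $N$, choose sections $s_j$ with $\an(s_j)y_l=\delta_{jl}$ on $N$. Then $\sum y_js_j$ has the required properties, apart from completeness. These properties survive patching by a partition of unity, and averaging over $G$ with a cut-off function. Now divide the resulting section $\sigma$ by $1+\|\an(\sigma)\|^2$, using a complete Riemannian metric. The new vector field is bounded, hence complete. For proper actions, complete invariant metrics exist by \cite{Ka}.
\end{proof}

Given an Euler-like section $\sigma$, we write $\psi$ for the embedding defined by $\an(\sigma)$, and $U$ for its image. In proofs we identify $U$ with $V$, so that $\an(\sigma)=\E$. To \emph{work locally} will mean to shrink $N$ so that $V=N\times\R^k$, with fiber coordinates $y_1,\ldots,y_k$. Since $\sigma|_N=0$, we can then write
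\begin{equation}\label{eq:hadamard}
\sigma=\sum_j y_js_j
\end{equation}
for suitable sections $s_j$.

\section{Homogeneous frames}\label{sec:frames}
Let $W\to V$ be a vector bundle of finite rank. An \emph{Euler operator} is a linear operator $D$ on $\Gamma(W)$ with $D(f\tau)=fD\tau+(\E f)\tau$. Since $\E$ vanishes on $N$, it induces an endomorphism of $W|_N$, called its \emph{residue}. A section $\tau$ has \emph{weight} $w$ if $D\tau=w\tau$. For functions we take $D=\E$.

After choosing an identification $W\cong p^*(W|_N)$, we have $D=\E+P$ for a bundle endomorphism $P$, and $P|_N$ is the residue. Thus $\tau$ has weight $w$ if and only if
\begin{equation}\label{eq:ray}
t\frac{\dd}{\dd t}\tau(tv)=\big(w-P(tv)\big)\tau(tv)\qquad\text{for all }v\in V.
\end{equation}
We note two consequences.
\begin{enumerate}
\item[(H1)] A function of weight $w$ satisfies $f(tv)=t^wf(v)$ for $t>0$. So it is zero if $w<0$, and it is the pull-back of $f|_N$ if $w=0$.
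\item[(H2)] Sections of the same weight that are linearly independent along $N$ are linearly independent everywhere. Indeed, if a constant linear combination vanishes at $v$, then by \eqref{eq:ray} it vanishes at $tv$ for all $t>0$, and hence at $p(v)$.
\end{enumerate}

\begin{lemma}[Homogeneous lifts]\label{lem:key}
Let $0=W_0\subseteq W_1\subseteq\cdots\subseteq W_m=W$ be subbundles whose spaces of sections are preserved by $D$. Suppose that the residue on $Q_l=W_l/W_{l-1}$ is multiplication by an integer $w_l$, where
\[ w_1>w_2>\cdots>w_m.\]
Then every $q\in\Gamma(Q_l|_N)$ is represented along $N$ by a unique section $\wh q\in\Gamma(W_l)$ of weight $w_l$. The lifts of frames of the bundles $Q_l|_N$ together form a frame of $W$.
\end{lemma}
\begin{proof}
By the uniqueness assertion, we may shrink $N$ so that all $Q_l|_N$ are trivial. We use induction on $m$. Subtracting $w_m$ from $D$, we may assume $w_m=0$. Let $q\in\Gamma(Q_m|_N)$.

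We first extend $q$ to a section $\tau$ of $Q_m$ of weight $0$. On $Q_m$ we have $D=\E+P$ with $P|_N=0$. So \eqref{eq:ray} says that $u(t)=\tau(tv)$ must solve
\[ u'(t)=-t^{-1}P(tv)\,u(t),\qquad u(0)=q(p(v)).\]
This is a linear ODE whose coefficient is smooth in $(t,v)$, including at $t=0$. Let $u_v$ be its solution. Since $u_{sv}(t)=u_v(st)$, the section $\tau(v)=u_v(1)$ is the unique extension of weight $0$. The map $u(0)\mapsto u(1)$ is invertible, so frames extend to frames.

Next, choose $\tau'\in\Gamma(W)$ representing $\tau$, so that $D\tau'\in\Gamma(W_{m-1})$. By induction, $W_{m-1}$ has a frame of sections $\rho_r$ of weights $n_r\ge1$. Write $D\tau'=\sum g_r\rho_r$. Then $\tau'-\sum h_r\rho_r$ has weight $0$ if and only if $(\E+n_r)h_r=g_r$ for all $r$. This equation reads $\frac{\dd}{\dd t}\big(t^{n_r}h_r(tv)\big)=t^{n_r-1}g_r(tv)$, and its unique smooth solution is
\[ h_r(v)=\int_0^1t^{n_r-1}g_r(tv)\,\dd t.\qedhere\]
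\end{proof}

\section{The splitting theorem for $L_\infty$-algebroids}\label{sec:linf}
\subsection{Definitions}
We follow \cite[Section 4]{BBLM}. An \emph{$L_\infty$-algebroid} is a graded vector bundle $E=\bigoplus_{r\le0}E_r$ over $M$, with components of finite rank, together with a degree $1$ derivation $\dd$ of square zero on
\[ \CE(E)=\Gamma(\operatorname{Sym}(E[1]^*)).\]
Here $E_r^*$ has degree $1-r$, so in each degree $\CE(E)$ consists of the sections of a bundle of finite rank. The anchor is given on $E_0$ by $\an(\sigma)f=\iota(\sigma)\dd f$, and is zero on the other components. An \emph{$L_\infty$-isomorphism} $F\dashrightarrow E$ over a diffeomorphism $\psi$ is an isomorphism of differential graded algebras $\CE(E)\to\CE(F)$ that equals $\psi^*$ on functions.

Suppose $\an$ is transverse to $N$. Then $i^!E=\an^{-1}(TN)$ is an $L_\infty$-algebroid, with $\CE(i^!E)=\CE(E)/I$. Here $I$ is the ideal generated by all $f$ and $\dd f$ with $f|_N=0$. The model is
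\[ \nu(E)=p^!i^!E=i^!E\times_{TN}TV.\]
When $V=N\times\R^k$, it is the direct product $i^!E\times T\R^k$. The projection to $i^!E$ defines a morphism of differential graded algebras $p^*\colon\CE(i^!E)\to\CE(\nu(E))$.

\subsection{The splitting theorem}
\begin{theorem}\label{th:linf}
Let $E\to M$ be an $L_\infty$-algebroid whose anchor is transverse to $N$. Then $E_0$ has Euler-like sections, and each of them determines an $L_\infty$-isomorphism $\nu(E)\dashrightarrow E|_U$ over $\psi$.
\end{theorem}
\begin{proof}
Existence is Lemma \ref{lem:exist}. Given $\sigma$, we may assume $M=V$. Put $D=\dd\iota(\sigma)+\iota(\sigma)\dd$. This is a derivation of $\CE(E)$ commuting with $\dd$, and in each degree it is an Euler operator.

We work locally. The sections $\dd y_j$ of $E_0^*$ have weight $1$. They are independent along $N$ by transversality, and hence everywhere by (H2). Let $J$ be the ideal they generate. Since they are odd, we obtain in each degree a finite filtration by $D$-invariant subbundles, with spaces of sections
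\[ 0=J^{k+1}\subseteq J^k\subseteq\cdots\subseteq J\subseteq J^0=\CE(E).\]
By \eqref{eq:hadamard},
\[ D\xi=\sum_j\big(y_j\,[\dd,\iota(s_j)]\xi+\dd y_j\,\iota(s_j)\xi\big).\]
If $\eta$ is a product of $n$ of the $\dd y_j$, it follows that $D(\xi\eta)-n\,\xi\eta=(D\xi)\eta$ lies in $\sum_jy_jJ^n+J^{n+1}$. So the residue on $J^n/J^{n+1}$ is $n$, and Lemma \ref{lem:key} applies.

The restriction of $J^0/J$ to $N$ is $\CE(i^!E)$. The lemma therefore shows that the quotient map
\[ \ker D\to\CE(i^!E)\]
is bijective. It is a morphism of differential graded algebras, hence so is its inverse $b\mapsto\wh b$. On functions, this inverse is $p^*$. We may thus define a $C^\infty(V)$-linear algebra morphism
\[ \Psi\colon\CE(i^!E\times T\R^k)\to\CE(E),\qquad p^*b\mapsto\wh b,\quad \dd y_j\mapsto\dd y_j.\]
It commutes with $\dd$ on the elements $p^*b$, $y_j$ and $\dd y_j$. By the chain rule it does so on all functions, and hence everywhere.

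Let $b$ run through a frame for $\CE(i^!E)$, and $\eta$ through the increasing products of $n$ of the $\dd y_j$. The elements $\wh b\,\eta$ have weight $n$ and represent a frame of $J^n/J^{n+1}$ along $N$. By the last assertion of Lemma \ref{lem:key}, $\Psi$ is bijective.

Finally, $\Psi$ is determined by the rules $\Psi(p^*b)=\wh b$ and $\Psi(\dd f)=\dd f$ for $f\in C^\infty(V)$, which do not involve the trivialization. So the local maps glue, and $\Psi^{-1}$ is the required isomorphism.
\end{proof}

\section{The splitting theorem for Courant algebroids}\label{sec:courant}
\subsection{Basic definitions}
A \emph{Courant algebroid} is a vector bundle $\bA\to M$ with a nondegenerate symmetric form $\la\cdot,\cdot\ra$, an anchor $\an$, and a bracket on sections. One requires that each $\Cour{\sigma,\cdot}$ is a derivation of the bracket, and that
\begin{align*}
\an(\sigma)\la\tau,\tau'\ra&=\la\Cour{\sigma,\tau},\tau'\ra+\la\tau,\Cour{\sigma,\tau'}\ra,\\
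\Cour{\sigma,\tau}+\Cour{\tau,\sigma}&=\an^*\dd\la\sigma,\tau\ra.
\end{align*}
It follows that $\an$ preserves brackets, $\an\circ\an^*=0$, and $\Cour{\sigma,f\tau}=f\Cour{\sigma,\tau}+(\an(\sigma)f)\tau$; see \cite{Uc}. These rules give, for functions $f$ and 1-forms $\alpha$,
\begin{gather}
\Cour{f\sigma,\tau}=f\Cour{\sigma,\tau}-(\an(\tau)f)\sigma+\la\sigma,\tau\ra\,\an^*\dd f,\label{eq:left}\\
\Cour{\tau,\an^*\alpha}=\an^*\Lie_{\an(\tau)}\alpha,\qquad \Cour{\an^*\alpha,\tau}=-\an^*\iota_{\an(\tau)}\dd\alpha.\label{eq:forms}
\end{gather}
A \emph{Dirac structure} is a subbundle $E=E^\perp$ whose sections are closed under the bracket. The standard Courant algebroid $TM\oplus T^*M$ is denoted by $\T M$.

\subsection{The model}
We recall the pull-backs of \cite[Section 2.2]{LM}. If $\an$ is transverse to $N$, then
\[ \bB=i^!\bA=\an^{-1}(TN)/\an^{-1}(TN)^\perp\]
is a Courant algebroid over $N$. A section $\tau$ with $\an(\tau)$ tangent to $N$ defines a section $i^!\tau$ of $\bB$, and $\tau\mapsto i^!\tau$ is compatible with anchors, metrics and brackets.

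The model $\nu(\bA)=p^!\bB$ consists of classes $[b,Y,\mu]$. Here $b\in p^*\bB$, $Y\in TV$ and $\mu\in T^*V$ satisfy $Tp(Y)=\an(b)$, and one divides by the triples $(\an^*\eta,0,-p^*\eta)$ with $\eta\in T^*N$. When $V=N\times\R^k$, it is the direct product $\bB\times\T\R^k$. We identify $i^!\nu(\bA)$ with $\bB$ by $[b,Y,\mu]\mapsto b+\an^*i^*\mu$.

The \emph{Euler section} of the model is $\epsilon=[0,\E,0]$. For $\tau$ as above we put $\nu(\tau)=[i^!\tau,\nu(\an(\tau)),0]$, where $\nu(Y)$ denotes the linear approximation of a vector field $Y$ tangent to $N$.

Let $E\subseteq\bA$ be a Dirac structure whose anchor is transverse to $N$. The image $i^!E\subseteq\bB$ of $E\cap\an^{-1}(TN)$ is a Dirac structure. So is $\nu(E)\subseteq\nu(\bA)$, which consists of the classes $[b,Y,0]$ with $b\in i^!E$. Locally, $\nu(E)=i^!E\times T\R^k$.

\subsection{The splitting theorem}
\begin{theorem}\label{th:courant}
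Let $\bA\to M$ be a Courant algebroid whose anchor is transverse to $N$, and let $\sigma$ be any Euler-like section.
\begin{enumerate}
\item[(a)] There is a unique Courant algebroid isomorphism $\wt\psi\colon\nu(\bA)\to\bA|_U$ over $\psi$ that intertwines $\Cour{\epsilon,\cdot}$ with $\Cour{\sigma,\cdot}$ and induces the identity on $i^!\bA$.
\item[(b)] If $\an(\tau)$ is tangent to $N$ and $\Cour{\sigma,\tau}=0$, then $\wt\psi$ takes $\nu(\tau)$ to $\tau$. In particular, it takes $\epsilon$ to $\sigma$ if $\la\sigma,\sigma\ra=0$.
\item[(c)] If $\sigma$ is a section of a Dirac structure $E$ whose anchor is transverse to $N$, then $\wt\psi(\nu(E))=E|_U$.
\item[(d)] If a group $G$ acts by Courant automorphisms preserving $\sigma$, then $\wt\psi$ is equivariant.
\end{enumerate}
Isotropic Euler-like sections exist, and can be chosen invariant under a Lie group of automorphisms that acts properly on $M$.
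\end{theorem}

\subsection{Proof of the splitting theorem}
We assume $M=V$, put $D=\Cour{\sigma,\cdot}$, and work locally.

\smallskip\noindent\emph{The frame.}
By \eqref{eq:forms}, the sections $e^j=\an^*\dd y_j$ have weight $1$. By transversality and (H2), they span a subbundle $K$ of rank $k$. It is isotropic since $\an\circ\an^*=0$, so we have a filtration
\[ K\subseteq K^\perp\subseteq\bA,\qquad (K^\perp/K)|_N=\bB.\]
The residue on $K$ is $1$. The identity
\[ \la D\tau,e^j\ra=(\E-1)\la\tau,e^j\ra\]
shows that $D$ preserves $\Gamma(K^\perp)$, and that the residue on $\bA/K^\perp$ is $-1$. For $\tau\in\Gamma(K^\perp)$ we have $\an(\tau)y_j=0$, so \eqref{eq:hadamard} and \eqref{eq:left} give
\begin{equation}\label{eq:res}
D\tau=\sum_j\big(y_j\Cour{s_j,\tau}+\la s_j,\tau\ra e^j\big).
\end{equation}
Hence the residue on $K^\perp/K$ is $0$.

By Lemma \ref{lem:key}, each $b\in\Gamma(\bB)$ has a unique lift $\wh b\in\Gamma(K^\perp)$ of weight $0$. There are also unique sections $e_j$ of weight $-1$ with $\la e_j,e^l\ra=\delta_{jl}$ along $N$, and
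\begin{equation}\label{eq:iso}
\wt\psi\colon\bB\times\T\R^k\to\bA,\qquad b\mapsto\wh b,\quad \partial/\partial y_j\mapsto e_j,\quad \dd y_j\mapsto e^j
\end{equation}
is an isomorphism of vector bundles. It preserves weights, so it intertwines $\Cour{\epsilon,\cdot}$ with $D$.

\smallskip\noindent\emph{The structure functions.}
Let $\tau,\tau',\tau''$ range over the sections $\wh b,e_j,e^j$. We have $\la e_j,e^l\ra=\delta_{jl}$ everywhere, by (H1), and $\la\wh b,e^l\ra=\la e^j,e^l\ra=0$. Thus the functions $\an(\tau)y_l=\la\tau,e^l\ra$ are constant. Together with \eqref{eq:forms}, this gives
\[ \Cour{e^l,\tau}=\Cour{\tau,e^l}=0,\qquad \la\Cour{\tau,\tau'},e^l\ra=[\an(\tau),\an(\tau')]\,y_l=0.\]
Also $\an(e^l)=0$. It remains to compute
\[ \an(\tau)(p^*g)\ \ \text{for } g\in C^\infty(N),\qquad \la\tau,\tau'\ra,\qquad \la\Cour{\tau,\tau'},\tau''\ra \]
when no $e^l$ occurs. Since $D$ preserves the anchor, metric and bracket, the weight of each of these functions is minus the number of arguments of type $e_j$. By (H1), the function vanishes if such an argument occurs. Otherwise it is the pull-back of its restriction to $N$. By the definition of $\bB$, these restrictions are $\an(b)g$, $\la b,b'\ra$ and $\la\Cour{b,b'},b''\ra$.

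All these values agree with those for the sections $b,\partial/\partial y_j,\dd y_j$ of $\bB\times\T\R^k$. By the Leibniz rules, \eqref{eq:iso} is an isomorphism of Courant algebroids.

\smallskip\noindent\emph{Proof of (a) and (d).}
The map \eqref{eq:iso} has the properties in (a). Conversely, any isomorphism with these properties preserves anchors, metrics and weights. So it takes $\dd y_j$ to $e^j$, and takes $b$ and $\partial/\partial y_j$ to sections satisfying the conditions that define $\wh b$ and $e_j$. It therefore equals \eqref{eq:iso}. The properties in (a) do not involve the trivialization, so the local isomorphisms glue. Part (d) follows from the uniqueness of $\psi$ and of $\wt\psi$.

\smallskip\noindent\emph{Proof of (b).}
The vector field $Y=\an(\tau)$ commutes with $\E$, so $\nu(Y)=Y$ and the functions $g_j=Yy_j$ have weight $1$. Then $\tau-\sum g_je_j$ is a section of $K^\perp$ of weight $0$ that agrees with $\tau$ along $N$. Hence it equals $\wh b$, with $b=i^!\tau$. This says that $\tau$ is the image of $b+\sum g_j\,\partial/\partial y_j=\nu(\tau)$. For the last claim, use $2\Cour{\sigma,\sigma}=\an^*\dd\la\sigma,\sigma\ra$ and $\nu(\sigma)=\epsilon$.

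\smallskip\noindent\emph{Proof of (c).}
Now $D$ preserves $\Gamma(E)$. The images of the $e^j$ in $\bA/E\cong E^*$ are independent along $N$, and hence everywhere by (H2). So $E\cap K=0$ and $E+K^\perp=\bA$. By \eqref{eq:res}, the residue on the subbundle $E\cap K^\perp$ takes values in $E\cap K=0$. The residue on $E/(E\cap K^\perp)=\bA/K^\perp$ is $-1$. Apply Lemma \ref{lem:key} to the filtration $E\cap K^\perp\subseteq E$. By uniqueness of lifts in $\bA$, the resulting frame of $E$ consists of the $e_j$ and of sections $\wh b$, with $b$ running through a frame of $i^!E$. Thus $E=\wt\psi(i^!E\times T\R^k)$.

\smallskip\noindent\emph{Isotropic sections.}
Return to the original $M$, and take $\sigma$ from Lemma \ref{lem:exist}. The image of $\epsilon$ under $\wt\psi$ is an isotropic Euler-like section over $U$. Multiply it by a function $\chi\colon M\to[0,1]$ that is supported in $U$ and equals $1$ near $N$. The anchor of the product is $\chi\,\an(\sigma)$, which is complete because $\chi$ is bounded. For a proper action, take $\sigma$ and $\chi$ invariant. \qed

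\subsection{Changing the section}
For a 2-form $\omega$, put $T_\omega(\xi)=\an^*\iota_{\an(\xi)}\omega$ and $R_\omega=\mathrm{id}+T_\omega$. Any product $T_\omega T_{\omega'}$ is zero. If $\omega$ is exact, then $T_\omega$ is an inner derivation by \eqref{eq:forms}, so $R_\omega=\exp(T_\omega)$ is a Courant automorphism.

\begin{proposition}\label{prop:gauge}
Let $\sigma$ be Euler-like, and let $\sigma'=\sigma+\an^*\alpha$ for a 1-form with $\alpha|_N=0$. The isomorphisms defined by $\sigma$ and $\sigma'$ satisfy $\wt\psi'=\wt\psi\circ R_\omega$, where
\begin{equation}\label{eq:omega}
\omega=\dd\int_0^1 m_u^*\psi^*\alpha\,\frac{\dd u}{u}.
\end{equation}
\end{proposition}
\begin{proof}
Identify $U$ with $V$. Since $m_0^*\alpha=0$, the integrand is smooth, $i^*\omega=0$, and $\Lie_\E\omega=\dd\alpha$. The equation $i^*\omega=0$ shows that $R_\omega$ induces the identity on $i^!\nu(\bA)$. Write $D_\epsilon=\Cour{\epsilon,\cdot}$. By \eqref{eq:forms}, we have $[D_\epsilon,T_\omega]=T_{\Lie_\E\omega}=T_{\dd\alpha}$, and so
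\[ (D_\epsilon-T_{\dd\alpha})\circ R_\omega=R_\omega\circ D_\epsilon.\]
Also by \eqref{eq:forms}, $\wt\psi$ intertwines $D_\epsilon-T_{\dd\alpha}$ with $\Cour{\sigma',\cdot}$. Hence $\wt\psi\circ R_\omega$ has the two properties that characterize $\wt\psi'$.
\end{proof}

\section{Lie bialgebroids}\label{sec:bialg}
\subsection{Basic definitions}
By \cite{LWX}, a Lie bialgebroid $(E,F,\beta)$ is equivalent to a \emph{Manin triple}. This is a Courant algebroid $\bA=E\oplus F$ in which $E$ and $F$ are Dirac structures, the pairing $\beta$ being the restriction of the metric. It defines a Poisson structure on $M$ by $\pi^\sharp=\an_F\circ\an_E^*$ \cite{MX}. In other words, $\pi^\sharp\alpha$ is the anchor of the $F$-component of $\an^*\alpha$.

Since $\an\circ\an^*=0$, the image of $\pi^\sharp$ lies in the images of both anchors. So if $\pi^\sharp$ is transverse to $N$, the Dirac structures $\nu(E),\nu(F)\subseteq\nu(\bA)$ are defined. The metric restricts to a pairing $\nu(\beta)$ between them, given by projecting to $i^!E$ and $i^!F$ and applying $\beta$. For a 2-form $\omega$ on $V$, put
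\begin{equation}\label{eq:pairing}
\nu(\beta)^\omega(\xi,\zeta)=\la\xi,R_\omega\zeta\ra=\nu(\beta)(\xi,\zeta)+\omega(\an(\zeta),\an(\xi)).
\end{equation}

\subsection{The normal form theorem}
\begin{theorem}\label{th:bialg}
Suppose that $\pi^\sharp$ is transverse to $N$. There are 1-forms $\alpha$ with $\alpha|_N=0$ and $\pi^\sharp\alpha$ Euler-like. For any such $\alpha$, let $\psi$ be the resulting embedding, and define $\omega$ by \eqref{eq:omega}. Then $\nu(E)$ and $R_\omega\nu(F)$ are complementary, $\nu(\beta)^\omega$ is nondegenerate, and $\psi$ lifts to isomorphisms
\begin{align*}
(\nu(\bA),\nu(E),R_\omega\nu(F))&\to(\bA|_U,E|_U,F|_U),\\
(\nu(E),\nu(F),\nu(\beta)^\omega)&\to(E|_U,F|_U,\beta)
\end{align*}
of Manin triples and of Lie bialgebroids. These are equivariant for any group of automorphisms preserving $\alpha$. For proper actions, $\alpha$ can be chosen invariant.
\end{theorem}
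\begin{proof}
For existence, apply Lemma \ref{lem:exist} to $T^*M$ with anchor $\pi^\sharp$. Following \cite{BBLM}, write $\an^*\alpha=\sigma'-\sigma$ with $\sigma\in\Gamma(E)$ and $\sigma'\in\Gamma(F)$. Both sections vanish on $N$ and have anchor $\pi^\sharp\alpha$, so they are Euler-like. Theorem \ref{th:courant}(c) and Proposition \ref{prop:gauge} give
\[ \wt\psi(\nu(E))=E|_U,\qquad \wt\psi(R_\omega\nu(F))=\wt\psi'(\nu(F))=F|_U.\]
This proves the statements on Manin triples. The restrictions of $\wt\psi$ to $\nu(E)$ and of $\wt\psi'$ to $\nu(F)$ are Lie algebroid isomorphisms, and they pull $\beta$ back to \eqref{eq:pairing}. Equivariance follows from Theorem \ref{th:courant}(d).
\end{proof}

\begin{remark}
In \cite{BBLM}, the last term of \eqref{eq:pairing} is written with its arguments in the opposite order. With the convention $\omega(Y,Z)=\iota_Z\iota_Y\omega$, the order used here is the one that matches their statement for Manin triples.
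\end{remark}

\section{Local splitting theorems}\label{sec:local}
\begin{corollary}
Consider an $L_\infty$-algebroid $E$, a Courant algebroid $\bA$, or a Lie bialgebroid $(E,F,\beta)$. Let $S$ be the leaf through $m\in M$ (the symplectic leaf in the last case), and let $N$ be a submanifold through $m$ with $T_mM=T_mN\oplus T_mS$. Near $m$, the structure is isomorphic to
\[ i^!E\times TS,\qquad i^!\bA\times\T S,\qquad (i^!E,i^!F,i^!\beta)\times(TS,T^*_\pi S),\]
respectively.
\end{corollary}
\begin{proof}
Shrink $N$ so that it is a transversal with trivial normal bundle. The first two cases are then Theorems \ref{th:linf} and \ref{th:courant}.

For the third, use Weinstein's splitting theorem \cite{We}. Near $m$, it identifies $(M,\pi)$ with the product of a Poisson structure on $N$ and a ball $S\subseteq\R^k$ with constant symplectic form $\omega_S$. (The transversal may be prescribed, by choosing each pair of conjugate coordinates in his induction to vanish on $N$.) We fix the sign by $\iota_{\pi^\sharp\mu}\omega_S=\mu$ for $\mu\in T^*S$.

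Take $\alpha=\chi\,\iota_\E\omega_S$, where $\chi$ is a compactly supported function on $S$ equal to $1$ near $0$. Then $\pi^\sharp\alpha=\chi\E$ is Euler-like. Near $N$, the map $\psi$ is the identity and \eqref{eq:omega} gives $\omega=\omega_S$. The model in Theorem \ref{th:bialg} thus consists of $i^!E\times TS$ and $i^!F\times TS$, paired by the sum of $\beta$ on the first factors and $(Y,Z)\mapsto\omega_S(Z,Y)$ on the second. Both summands are nondegenerate, since their sum is. For $Z=\pi^\sharp\mu$, the second summand is $\mu(Y)$, so the model is the asserted product.
\end{proof}

\end{document}
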